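\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\newcommand{\nustar}{\nu^*}
\newcommand{\odd}{\operatorname{odd}}

\numberwithin{equation}{section}

\begin{document}

\title{Many disjoint monochromatic triangles, odd cycles and cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, for all large $n$, the exact number of edge-disjoint monochromatic triangles guaranteed in a $2$-colouring of $K_n$. This answers a question of Gruslys and Letzter, who solved this problem of Erd\H{o}s asymptotically with the help of a computer. Our proof uses no computer. It rests on a more general bound: every $2$-coloured graph with $n$ vertices and $2n^2/5+m$ edges has $5m/6-o(n^2)$ edge-disjoint monochromatic triangles, and the factor $5/6$ is best possible. The method works for any number of colours. It answers a question of Tyomkyn asymptotically for long odd cycles, and up to a factor of $k/2$ for cliques of order $k$.
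\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Goodman~\cite{Gd} found the least number of monochromatic triangles in a $2$-colouring of the edges of $K_n$. Erd\H{o}s~\cite{Erd} asked what happens if the triangles may not share edges.

For a graph $H$, let $f_c(n,H)$ be the largest number of pairwise edge-disjoint monochromatic copies of $H$ that can be found in every $c$-colouring of the edges of $K_n$. Different copies may have different colours. Write $f(n)=f_2(n,K_3)$.\footnote{We count the triangles of a packing, whereas~\cite{Ty} counts their edges.}

The basic example consists of two disjoint red cliques, with all edges between them blue. If the cliques have $a$ and $n-a$ vertices, the best packing has $P(a)+P(n-a)$ triangles, where $P(m)$ is the maximum number of edge-disjoint triangles in $K_m$. By a theorem of Sch\"onheim~\cite{Sch},
$$P(m)=\left\lfloor \frac m3\left\lfloor \frac{m-1}{2}\right\rfloor\right\rfloor-
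\begin{cases}1&\text{if } m\equiv 5 \pmod 6,\\ 0&\text{otherwise.}\end{cases}$$
Erd\H{o}s conjectured that this example is asymptotically optimal, that is, $f(n)=n^2/12+o(n^2)$.

Erd\H{o}s, Faudree, Gould, Jacobson and Lehel~\cite{EFGJL} obtained the lower bound $3n^2/55+o(n^2)$, and Keevash and Sudakov~\cite{KS} raised it to $n^2/12.89+o(n^2)$. After work of Yuster~\cite{Yu}, Tyomkyn~\cite{Ty} proved the conjecture when one colour class is triangle-free. Gruslys and Letzter~\cite{GL} then proved it in full, along with a stability theorem. The proofs in~\cite{KS,Ty,GL} depend on computer searches. Gruslys and Letzter asked for the exact value of $f(n)$ (\cite{GL}, Question 8.1). Our first result gives it for large $n$.

\begin{theorem}\label{thm:exact}
For all sufficiently large $n$,
$$f(n)=\min_{0\leq a\leq n}\bigl(P(a)+P(n-a)\bigr).$$
\end{theorem}

Thus $f(n)=n^2/12-n/3+O(1)$ for even $n$, and $f(n)=n^2/12-n/4+O(1)$ for odd $n$. The same formula solves the problem of~\cite{Ty} exactly, since the blue graph in the example is triangle-free.

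We do not use the results of~\cite{Ty,GL}. Instead we prove a theorem about arbitrary host graphs. A blow-up of the triangle-free $2$-colouring of $K_5$ has about $2n^2/5$ edges and no monochromatic triangle. Above this density we have the following.

\begin{theorem}\label{thm:dense}
Every $2$-edge-coloured graph with $n$ vertices and $2n^2/5+m$ edges contains $5m/6-o(n^2)$ edge-disjoint monochromatic triangles.
\end{theorem}

For the complete graph this is the conjecture of Erd\H{o}s, so the factor $5/6$ cannot be increased. The one-colour counterpart, with $n^2/4$ and $2/3$ in place of $2n^2/5$ and $5/6$, is due to Kr\'al', Lidick\'y, Martins and Pehova~\cite{KLMP}.

Tyomkyn~\cite{Ty} asked for $f_c(n,H)$ for arbitrary $H$ and $c$. We answer this asymptotically for long odd cycles, with any number of colours. Following Erd\H{o}s and Graham~\cite{EG}, let $L(c)$ be the least number such that every $c$-colouring of $K_{2^c+1}$ has a monochromatic odd cycle of length at most $L(c)$. Clearly $L(c)\leq 2^c+1$, and Janzer and Yip~\cite{JY} showed that $L(c)=O(c^{3/2}2^{c/2})$.

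\begin{theorem}\label{thm:cycles}
Let $c\geq 1$ and let $\ell\geq L(c)$ be odd. If $H$ is $C_\ell$, or any non-bipartite graph with a homomorphism to $C_\ell$, then
$$f_c(n,H)=\frac{n^2}{2^c\,e(H)}+o(n^2).$$
\end{theorem}

Some lower bound on $\ell$ is needed. For fixed $\ell$ and large $c$, blow-ups of the colourings of Day and Johnson~\cite{DJ} have far fewer edge-disjoint monochromatic copies of $C_\ell$.

For cliques the answer is governed by the $c$-colour Ramsey number $R_c(k)$.

\begin{theorem}\label{thm:cliques}
Let $c\geq 1$, $k\geq 3$ and $N=R_c(k)-1$. Every $c$-edge-coloured graph with $n$ vertices and $(1-1/N)n^2/2+m$ edges contains $2m/k-o(n^2)$ edge-disjoint monochromatic copies of $K_k$. Moreover,
$$\frac{n^2}{kN}-o(n^2)\leq f_c(n,K_k)\leq \frac{n^2}{2N}.$$
\end{theorem}

A greedy packing together with Tur\'an's theorem gives a lower bound that is $k-1$ times smaller. For $c=1$ the first assertion is a theorem of Balogh and Wigal~\cite{BW}, the main step in their proof of a conjecture of Gy\H{o}ri. Packings of this kind in coloured graphs were also studied by Liu, Pikhurko and Sousa~\cite{LPS}.

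In the setting of~\cite{Yu,Ty} we obtain the order of magnitude. A graph is \emph{co-triangle-free} if its complement has no triangle. Let $g(n,K_k)$ be the largest number of edge-disjoint copies of $K_k$ that can be found in every such graph on $n$ vertices.

\begin{theorem}\label{thm:cotriangle}
There are absolute constants $C_1,C_2>0$ such that, for every $k\geq 3$ and all $n\geq n_0(k)$,
$$C_1\frac{\log k}{k^3}\,n^2\leq g(n,K_k)\leq C_2\frac{\log k}{k^3}\,n^2.$$
\end{theorem}

All the proofs pass to the fractional problem, as in~\cite{KS}, and then to its dual, which concerns weights on the edges. Their common ingredient is Lemma~\ref{lem:key}. It finds a set of vertices that spans little weight, but receives much weight from every other vertex. The first property lets Ramsey's theorem bound the size of the set, and the second then bounds the total weight from below. For Theorem~\ref{thm:dense} we also study the edges of weight zero, and distinguish whether or not they contain a $K_4$.

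Section~\ref{sec:prelim} sets up these tools. We prove Theorem~\ref{thm:dense} in Section~\ref{sec:dense}, and deduce Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. The other three theorems are proved in Section~\ref{sec:general}. Section~\ref{sec:discuss} discusses open problems, among them Jacobson's conjecture on triangles of a single colour, which we have not been able to settle.

\section{Preliminaries}\label{sec:prelim}

Fix a graph $H$, and let $G$ be an edge-coloured graph on $n$ vertices. Write $\nu(G)$ for the maximum number of edge-disjoint monochromatic copies of $H$ in $G$. A \emph{fractional packing} gives non-negative weights to the monochromatic copies so that those through any one edge have total weight at most $1$. Let $\nustar(G)$ be the maximum total weight of a fractional packing. Applying the theorem of Haxell and R\"odl~\cite{HR} to each colour class gives the following.

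\begin{prop}\label{prop:HR}
For fixed $H$ and a fixed number of colours, $\nu(G)\geq\nustar(G)-o(n^2)$.
\end{prop}

A \emph{cover} of $G$ is a function $w:E(G)\to[0,1]$ under which every monochromatic copy of $H$ has total weight at least $1$. By linear programming duality, $\nustar(G)$ is the minimum total weight of a cover. We call an edge $e$ a \emph{zero edge} if $w(e)=0$.

The next lemma shows that an optimal cover has many zero edges. Bai, He, Ma and Yan~\cite{BHMY} use the same fact for uncoloured graphs.

\begin{lemma}\label{lem:slack}
Let $H=K_3$, give each edge $e$ of $G$ a cost $\gamma_e>0$, and let $w$ be a cover minimising $\sum_e\gamma_ew(e)$. Then
$$\sum_e\gamma_ew(e)\geq\frac13\sum_{e:\,w(e)>0}\gamma_e.$$
\end{lemma}
\begin{proof}
Allowing weights above $1$ does not change the minimum. By duality, the left-hand side is the total weight of an optimal fractional packing in which each edge $e$ has capacity $\gamma_e$. By complementary slackness, this packing fills every edge with $w(e)>0$ to capacity. Each triangle has three edges, and the inequality follows.
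\end{proof}

A \emph{weighting} of a finite set $V$ is a symmetric function $p:V\times V\to[0,\infty)$. For $K\subseteq V$, let $p(K)$ be the sum of $p$ over the unordered pairs of distinct elements of $K$. Put $p(z,K)=\sum_{v\in K}p(z,v)$, which includes the term $p(z,z)$ when $z\in K$. We say that $K$ is \emph{$t$-light} if $p(v,K\setminus\{v\})<t$ for all $v\in K$.

The following is a weighted form of the fact that a maximal independent set is dominating.

\begin{lemma}\label{lem:key}
Let $t>0$ and $\emptyset\neq U\subseteq V$. Among the subsets of $U$ that maximise $t|K|-p(K)$, let $K$ be a smallest one. Then $K$ is $t$-light, and $p(z,K)\geq t$ for all $z\in U\setminus K$.
\end{lemma}
\begin{proof}
Removing $v\in K$ changes $t|K|-p(K)$ by $p(v,K\setminus\{v\})-t$, which must be negative. Adding $z\in U\setminus K$ changes it by $t-p(z,K)$, which cannot be positive.
\end{proof}

To use this we follow Motzkin and Straus~\cite{MS}. Define
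$$\lambda(p)=\min_x\sum_{u,v\in V}x_ux_v\,p(u,v),$$
where $x$ ranges over the probability vectors on $V$. The uniform vector shows that
\begin{equation}\label{eq:uniform}
\sum_{u,v\in V}p(u,v)\geq\lambda(p)\,|V|^2.
\end{equation}

\begin{lemma}\label{lem:MS}
Suppose that $x$ attains $\lambda(p)$, and let $U$ be its support. If $v_1,\dots,v_N\in U$, not necessarily distinct, satisfy $\sum_ip(z,v_i)\geq t$ for all $z\in U$, then $\lambda(p)\geq t/N$.
\end{lemma}
\begin{proof}
By the Lagrange conditions, $\sum_zx_zp(z,v)=\lambda(p)$ for every $v\in U$. Hence
$$N\lambda(p)=\sum_{z\in U}x_z\sum_ip(z,v_i)\geq t.\qedhere$$
\end{proof}

\begin{cor}\label{cor:light}
If $p(v,v)\geq t$ for all $v$, and every $t$-light set has at most $N$ elements, then $\lambda(p)\geq t/N$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:key} to the support $U$ of a vector attaining $\lambda(p)$. The resulting set $K$ has at most $N$ elements and satisfies $p(z,K)\geq t$ for all $z\in U$, including $z\in K$. Now use Lemma~\ref{lem:MS}.
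\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

In this section and the next, $H=K_3$ and the colours are red and blue. By Proposition~\ref{prop:HR}, Theorem~\ref{thm:dense} is a consequence of the following bound, which has no error term.

\begin{lemma}\label{lem:frac}
Every $2$-coloured graph $G$ on $n$ vertices satisfies
$$\nustar(G)\geq\frac56\Bigl(e(G)-\frac{2n^2}{5}\Bigr).$$
\end{lemma}

The proof has two cases, and we state one lemma for each.

\begin{lemma}\label{lem:K4}
Let $w$ be a cover of a $2$-coloured graph $G$ whose zero edges contain a $K_4$. Then there is a set $K$ of at most five vertices such that every vertex outside $K$ has a non-neighbour in $K$, or sends total weight at least $1$ to $K$.
\end{lemma}

\begin{lemma}\label{lem:noK4}
Let $G$ be a $2$-coloured graph and let $Z\subseteq E(G)$. Suppose that $Z$ contains no $K_4$, and that no monochromatic triangle has two edges in $Z$. Define a weighting of $V(G)$ by
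$$q(u,v)=\begin{cases}0&\text{if }uv\in Z,\\ 1/3&\text{if }uv\in E(G)\setminus Z,\\ 2/3&\text{if $u=v$ or }uv\notin E(G).\end{cases}$$
Then $\lambda(q)\geq1/6$.
\end{lemma}

We first deduce Lemma~\ref{lem:frac} from these.

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Given a $2$-coloured graph $G$ and a cover $w$, put $p(u,v)=w(uv)$ if $uv$ is an edge. Put $p(u,v)=5/6$ otherwise, including when $u=v$. It suffices to show that $\lambda(p)\geq1/6$ always holds. Indeed, for an optimal cover,~\eqref{eq:uniform} then gives
$$2\nustar(G)+\frac56\bigl(n^2-2e(G)\bigr)\geq\frac{n^2}{6},$$
which is the assertion.

Consider all triples $(G,w,x)$, where $G$ is a $2$-coloured graph on at most $n$ vertices, $w$ is a cover of $G$, and $x$ is a probability vector on $V(G)$. By compactness, one of them minimises $\sum x_ux_vp(u,v)$. Fix such a triple, and note that the minimum is $\lambda(p)$. Deleting vertices if necessary, we may assume that $x_v>0$ for all $v$. Every edge has weight at most $5/6$, since deleting a heavier edge would decrease the sum. In particular, no monochromatic triangle has two zero edges.

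Suppose that the zero edges contain a $K_4$, and take $K$ from Lemma~\ref{lem:K4}. Then $p(z,K)\geq5/6$ for every vertex $z$, so Lemma~\ref{lem:MS} gives $\lambda(p)\geq1/6$.

Otherwise Lemma~\ref{lem:noK4} applies to the set $Z$ of zero edges. The cover $w$ is optimal for the costs $\gamma_{uv}=x_ux_v$. Hence, by Lemma~\ref{lem:slack},
$$\lambda(p)=\sum_{u,v}x_ux_vp(u,v)\geq\sum_{u,v}x_ux_vq(u,v)\geq\lambda(q)\geq\frac16.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K4}]
Extend $w$ to a weighting of $V(G)$ by giving all other pairs weight $1$. Let $K$ be given by Lemma~\ref{lem:key} with $t=1$ and $U=V(G)$. We only need to show that $|K|\leq5$.

Since $K$ is $1$-light, it is a clique of $G$. No two monochromatic triangles in $K$ share an edge. Indeed, if $uvy$ and $uvy'$ were two such triangles, adding their weights would give
$$w(u,K\setminus\{u\})+w(v,K\setminus\{v\})\geq2.$$
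Therefore every subset of $K$ has weight at least the number of its monochromatic triangles.

By Goodman's theorem~\cite{Gd}, a $2$-coloured $K_6$ has at least two monochromatic triangles, and a $2$-coloured $K_7$ has at least four. Seven vertices of a $1$-light set span weight less than $7/2$, so $|K|\leq6$. If $|K|=6$, then $|K|-w(K)\leq4$. The vertex set of a $K_4$ of zero edges achieves the value $4$ and is smaller, contrary to the choice of $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noK4}]
A set is $2/3$-light for $q$ precisely when it is a clique of $G$ whose edges outside $Z$ form a matching. By assumption, such a set contains no monochromatic triangle. So it has at most five vertices, and if it has five, then each of them meets two red and two blue edges of the set.

Let $U$ be the support of a vector attaining $\lambda(q)$, and let $K\subseteq U$ be given by Lemma~\ref{lem:key} with $t=2/3$. Then
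\begin{equation}\label{eq:dom}
q(z,K)\geq\frac23\qquad\text{for all }z\in U.
\end{equation}
If $|K|\leq4$, we are done by Lemma~\ref{lem:MS}. So let $|K|=5$. As $Z$ contains no $K_4$, exactly two edges of $K$ lie outside $Z$. Call them $aa'$ and $bb'$, and let $y$ be the fifth vertex. We claim that
\begin{equation}\label{eq:six}
q(z,K)+q(z,y)\geq1\qquad\text{for all }z\in U.
\end{equation}
Lemma~\ref{lem:MS}, applied to the list $a,a',b,b',y,y$, then completes the proof.

If $z\in\{a,a',b,b'\}$, then $q(z,K)=1$. If $q(z,y)>0$, then~\eqref{eq:six} follows from~\eqref{eq:dom}. So a vertex $z$ violating~\eqref{eq:six} lies outside $K$ and satisfies $zy\in Z$ and $q(z,K)=2/3$.

Such a vertex cannot be joined in $Z$ both to one of $a,a'$ and to one of $b,b'$, as this would form a $K_4$ in $Z$ with $y$. By symmetry we may therefore assume that $q(z,a)=q(z,a')=1/3$ and $zb,zb'\in Z$. Now both $\{z,a,b,b',y\}$ and $\{z,a',b,b',y\}$ are $2/3$-light. Each $u\in\{b,b',y\}$ meets exactly two red edges in each of these sets, so $ua$ and $ua'$ have the same colour. However, in $K$ the vertex $a$ meets a second edge $au$ of the colour of $aa'$. Thus $aa'u$ is a monochromatic triangle in $K$, a contradiction.
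\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We need a stability statement and a lemma on packings of almost complete graphs. The first is essentially the stability theorem of~\cite{GL}, which we derive here from Lemma~\ref{lem:frac}. Asymptotic notation refers to a sequence of colourings with $n\to\infty$.

\begin{lemma}\label{lem:stab}
If a $2$-coloured $K_n$ has $\nu\leq n^2/12+o(n^2)$, then one colour class differs from a balanced complete bipartite graph in $o(n^2)$ edges.
\end{lemma}

Write $\odd(G)$ for the number of vertices of odd degree in $G$. The edges missed by a triangle packing meet all these vertices, so
\begin{equation}\label{eq:parity}
3P(m)\leq\binom m2-\frac12\odd(K_m).
\end{equation}

\begin{lemma}\label{lem:near}
Let $m$ be sufficiently large, and let $G$ be obtained from $K_m$ by deleting the edges of a graph with maximum degree at most $\Delta\leq m/1000$. Then $G$ has a triangle packing that misses at most $\odd(G)/2+\Delta+6$ edges.
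\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound is the example from the introduction. If the lower bound fails for infinitely many $n$, then Lemma~\ref{lem:stab} applies to the counterexamples. We may assume that their blue graphs are close to balanced complete bipartite graphs.

Choose a partition $A\cup B$ of the vertices with as many blue crossing edges as possible. Call an edge \emph{bad} if it is blue and lies inside a part, or is red and crosses. Then there are $o(n^2)$ bad edges, and both parts have $n/2+o(n)$ vertices. We shall reach a contradiction by finding $P(|A|)+P(|B|)$ edge-disjoint monochromatic triangles.

For a vertex $v$, let $\beta_v$ and $\rho_v$ be the numbers of blue and red bad edges at $v$. By the choice of the partition, $v$ has at least $\beta_v$ blue neighbours in the other part. Put
$$X=\{v:\beta_v+\rho_v>n/100\},\qquad A'=A\setminus X,\qquad B'=B\setminus X.$$
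Then $|X|=o(n)$. We build the packing in three steps.

\textbf{Triangles meeting $X$.} For each $v\in X$ in turn, choose three maximal matchings from the edges not yet used:
\begin{itemize}
\item a red matching $M_v^A$ on the red neighbours of $v$ in $A'$;
\item a red matching $M_v^B$ on the red neighbours of $v$ in $B'$;
\item a blue matching $N_v$ between the blue neighbours of $v$ in $A'$ and those in $B'$.
\end{itemize}
Each of their edges forms a monochromatic triangle with $v$, and we take all these triangles.

At every stage only $o(n^2)$ edges are bad or already used. By maximality, each red matching therefore misses only $o(n)$ of its candidate vertices, and $N_v$ misses only $o(n)$ candidates on at least one side. For $v\in X\cap A$ this gives
\begin{equation}\label{eq:match}
2|M_v^A|\geq|A|-\beta_v-o(n),\qquad 2|M_v^B|\geq\rho_v-o(n),\qquad|N_v|\geq\beta_v-o(n).
\end{equation}
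The symmetric bounds hold for $v\in X\cap B$, and all error terms are uniform in $v$.

\textbf{Blue edges inside the parts.} Let $D$ be the set of blue edges inside $A'$ or $B'$. We extend the edges of $D$, one at a time, to blue triangles. The third vertex is taken from the opposite set $B'$ or $A'$, no edge is used twice, and no vertex serves as a third vertex more than $n/100$ times.

This is always possible. Each end of the current edge meets at most $n/100$ red crossing edges, and at most $|X|+3n/100$ crossing edges that are already used. Only $O(|D|/n)=o(n)$ vertices have reached their limit. Hence fewer than $n/10$ choices are excluded. We obtain $|D|$ further triangles.

\textbf{Red triangles inside the parts.} Let $G_A$ be the complete graph on $A'$ with the edges of all the matchings $M_v^A$, $v\in X$, removed. Define $G_B$ in the same way. Ignoring colours, take maximum triangle packings $\mathcal P_A$ of $G_A$ and $\mathcal P_B$ of $G_B$. At most $|D|$ of their triangles contain a blue edge. We discard these and keep the others.

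The second step makes up for the discarded triangles, so
\begin{equation}\label{eq:total}
\nu\geq|\mathcal P_A|+|\mathcal P_B|+\sum_{v\in X}\bigl(|M_v^A|+|M_v^B|+|N_v|\bigr).
\end{equation}
If $X$ is empty, the right-hand side is $P(|A|)+P(|B|)$, and we are done.

Suppose that $X$ is not empty. Consider a vertex of $A'$ that is covered by $M_v^A$ for every $v\in X\cap A$ and for no $v\in X\cap B$. Its degree in $G_A$ is $|A|-1-2|X\cap A|$, which has the parity of $|A|-1$. By~\eqref{eq:match}, it follows that
$$\odd(G_A)\leq\odd(K_{|A|})+\sum_{v\in X\cap A}\beta_v+\sum_{v\in X\cap B}\rho_v+o(n)|X|.$$
Apply Lemma~\ref{lem:near} to $G_A$ with $\Delta=|X|$. Using~\eqref{eq:match}, the last inequality and~\eqref{eq:parity}, we get
\begin{align*}
3|\mathcal P_A|+3\sum_{v\in X}|M_v^A|
&\geq\binom{|A'|}{2}+2\sum_{v\in X}|M_v^A|-\frac12\odd(G_A)-|X|-6\\
&\geq3P(|A|)-\frac32\sum_{v\in X\cap A}\beta_v+\frac12\sum_{v\in X\cap B}\rho_v-o(n)|X|.
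\end{align*}
The symmetric inequality holds for $B$. Substituting both into~\eqref{eq:total}, together with the bound on $|N_v|$, gives
$$3\nu\geq3P(|A|)+3P(|B|)+\sum_{v\in X}\Bigl(\frac32\beta_v+\frac12\rho_v-o(n)\Bigr).$$
Every term of the sum is positive, because $\beta_v+\rho_v>n/100$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
By Proposition~\ref{prop:HR}, an optimal cover $w$ has total weight $\nustar\leq n^2/12+o(n^2)$. Let $h$ be the number of edges of weight $1$. Deleting them leaves a graph with a cover of weight $\nustar-h$. So Lemma~\ref{lem:frac} gives
$$\nustar-h\geq\frac{n^2}{12}-\frac{5h}{6}-O(n),$$
and hence $h=o(n^2)$. By Lemma~\ref{lem:slack}, at most $3\nustar$ edges have positive weight. Thus there are at least $n^2/4-o(n^2)$ zero edges.

Let $Z_R$ and $Z_B$ be the graphs of red and of blue zero edges. Both are triangle-free. Write $R(v)$ and $B(v)$ for the neighbourhoods of $v$ in them. For any vertices $u$ and $u'$, every edge inside $R(u)\cap B(u')$ forms a monochromatic triangle with two zero edges, and so has weight $1$. This set therefore has at most $\sqrt{2h}+1$ vertices, and
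$$\sum_v|R(v)||B(v)|=\sum_{u,u'}|R(u)\cap B(u')|=o(n^3).$$
By the Cauchy--Schwarz inequality, $\sum_v\min\{|R(v)|,|B(v)|\}=o(n^2)$.

Let $V_B$ be the set of vertices with $|B(v)|\geq|R(v)|$, and let $V_R$ be its complement. All but $o(n^2)$ zero edges are blue edges inside $V_B$ or red edges inside $V_R$. By Mantel's theorem, $|V_B|^2+|V_R|^2\geq n^2-o(n^2)$, so one of the two sets has $o(n)$ vertices. By symmetry let it be $V_R$.

Now $Z_B$ is triangle-free with $n^2/4-o(n^2)$ edges. By the Erd\H{o}s--Simonovits stability theorem~\cite{Sim}, it differs from a balanced complete bipartite graph in $o(n^2)$ edges. Consequently, all but $o(n^2)$ pairs inside the two parts have a common neighbour in $Z_B$. If such a pair is blue, it has weight $1$. As $h=o(n^2)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Remove a maximal matching on the vertices of odd degree. The odd vertices that remain are pairwise non-adjacent, so there are at most $\Delta+1$ of them. Pair them up, and remove a path of length two joining each pair, using distinct middle vertices. Now all degrees are even. If necessary, remove a cycle of length four or five to make the number of edges divisible by three.

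We have removed at most $\odd(G)/2+\Delta+6$ edges, and the minimum degree is still at least $0.99m$. Barber, K\"uhn, Lo and Osthus~\cite{BKLO} proved that every sufficiently large graph with this minimum degree and these two divisibility properties decomposes into triangles.
\end{proof}

\section{Proofs of Theorems~\ref{thm:cycles}, \ref{thm:cliques} and~\ref{thm:cotriangle}}\label{sec:general}

Each lower bound is an application of Corollary~\ref{cor:light}, and by Proposition~\ref{prop:HR} it is enough to prove it for $\nustar$.

For Theorem~\ref{thm:cycles} we must pass from copies of $H$ to homomorphic images. We use the following standard consequence of the multicolour regularity lemma and the embedding lemma (see~\cite{KoSi}).

\begin{prop}\label{prop:reg}
Fix a graph $H$, an integer $s$ and $\delta>0$, and let $n$ be sufficiently large. For every labelling of the edges of $K_n$ with $s$ labels there is a spanning subgraph $G$, missing at most $\delta n^2$ edges, with the following property. For each homomorphism $\phi:H\to G$ there is an injection $\psi:V(H)\to V(K_n)$ such that $\psi(u)\psi(v)$ and $\phi(u)\phi(v)$ have the same label for all $uv\in E(H)$.
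\end{prop}

To obtain $G$, take a partition that is regular for all labels. Delete the edges inside clusters, the edges in irregular pairs, and the edges whose label has low density in their pair.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
For the upper bound, split the vertices into $2^{c-1}$ nearly equal parts, indexed by $\{0,1\}^{c-1}$. Colour an edge between two parts with the first coordinate in which their indices differ, and give colour $c$ to the edges inside the parts. The first $c-1$ colour classes are bipartite, so they contain no copy of $H$. The last has at most $n^2/2^c$ edges.

For the lower bound, fix $\delta>0$ with $1/\delta$ an integer, and take an optimal cover of a $c$-coloured $K_n$. Round its weights up to multiples of $\delta$ to obtain a cover $w$. Label each edge with its colour and its weight, and let $G$ be given by Proposition~\ref{prop:reg}. Then every homomorphism $\phi$ from $H$ to a colour class of $G$ satisfies
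\begin{equation}\label{eq:hom}
\sum_{uv\in E(H)}w\bigl(\phi(u)\phi(v)\bigr)\geq1.
\end{equation}

Put $t=2/e(H)$. Let $p$ agree with $w$ on the edges of $G$, and let it equal $t$ on all other pairs, including the diagonal. A $t$-light set is a clique of $G$. Suppose that one has more than $2^c$ vertices. Then it contains a monochromatic odd cycle $C$ of length at most $\ell$, and the edges of $C$ have average weight less than $t/2$.

There are homomorphisms $H\to C_\ell\to C$. Follow them by a uniformly random rotation of $C$. Each edge of $H$ is then mapped to a uniformly random edge of $C$, so the sum in~\eqref{eq:hom} has expectation less than $e(H)t/2=1$. This is a contradiction.

Hence $\lambda(p)\geq t/2^c$ by Corollary~\ref{cor:light}, and~\eqref{eq:uniform} gives
$$2\nustar+\delta n^2+t(2\delta n^2+n)\geq\frac{tn^2}{2^c}.$$
Since $\delta$ was arbitrary, $\nustar\geq n^2/(2^ce(H))-o(n^2)$.
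\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $w$ be an optimal cover of the given graph $G$, for $H=K_k$. Let $p$ agree with $w$ on the edges and equal $2/k$ on all other pairs, including the diagonal. A $2/k$-light set is a clique of $G$, and any $k$ of its vertices span weight less than $1$. So it contains no monochromatic $K_k$, and has at most $N$ vertices. By Corollary~\ref{cor:light} and~\eqref{eq:uniform},
$$2\nustar(G)+\frac2k\bigl(n^2-2e(G)\bigr)\geq\frac{2n^2}{kN}.$$
This says that $\nustar(G)\geq2m/k$. Taking $G=K_n$ gives the lower bound on $f_c(n,K_k)$.

For the upper bound, take a balanced blow-up of a $c$-colouring of $K_N$ with no monochromatic $K_k$, and colour the edges inside the parts arbitrarily. There are at most $n^2/(2N)$ such edges, and every monochromatic $K_k$ contains one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cotriangle}]
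We show that
$$\frac{n^2}{k\,(R(3,k)-1)}-o(n^2)\leq g(n,K_k)\leq\frac{n^2}{k\,(R(3,\lceil k/2\rceil)-1)}.$$
The theorem follows, because $R(3,k)=\Theta(k^2/\log k)$ by results of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim}.

Let $G$ be co-triangle-free, with all its edges in one colour, and let $w$ be an optimal cover for $H=K_k$. Let $p$ equal $w$ on the edges, $0$ on the non-edges and $2/k$ on the diagonal. A $2/k$-light set contains neither a $K_k$ nor three independent vertices, so it has fewer than $R(3,k)$ elements. The lower bound follows from Corollary~\ref{cor:light} and~\eqref{eq:uniform}.

For the upper bound, put $j=\lceil k/2\rceil$, and take a co-triangle-free graph with no $K_j$ on $N=R(3,j)-1$ vertices. Replace its vertices by cliques of nearly equal size, and its edges by complete bipartite graphs. The result is co-triangle-free, and has at most $n^2/(2N)$ edges inside the parts. A copy of $K_k$ meets at most $j-1$ parts, so it uses at least $k-j+1\geq k/2$ of these edges.
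\end{proof}

\section{Discussion}\label{sec:discuss}

The main problem left open is the following conjecture of Jacobson (see~\cite{EFGJL,Ty,GL}), which would be tight for a blow-up of the triangle-free colouring of $K_5$.

\begin{conj}\label{conj:Jac}
Every $2$-colouring of $K_n$ has $n^2/20-o(n^2)$ edge-disjoint triangles of the same colour.
\end{conj}

We have not improved on the bound $(1/24+\varepsilon)n^2$, for a small $\varepsilon>0$, that follows from stability. Theorem~\ref{thm:dense} gives more in a special case. If deleting $n^2/22$ edges destroys all blue triangles, then there are $n^2/22-o(n^2)$ edge-disjoint red triangles. A positive answer to the next question would replace $22$ by $20$ in this statement.

\begin{ques}
Can the factor $5/6$ in Theorem~\ref{thm:dense} be replaced by $1$ when $m\leq n^2/20$?
\end{ques}

With one colour, the factor $1$ is attained only for $m=o(n^2)$, see~\cite{BHMY}.

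One difficulty in Conjecture~\ref{conj:Jac} is that a quite different colouring comes very close to the conjectured bound. Take a red clique on $\alpha n$ vertices, where $\alpha=\sqrt3/(\sqrt3+\sqrt2)$. Split the other vertices into two equal blue cliques, joined to each other in red and to the red clique in blue. Every red triangle lies in the red clique, and every blue triangle has an edge in a blue clique. So, up to $O(n)$, each colour has at most
$$\frac{\alpha^2n^2}{6}=\frac{(1-\alpha)^2n^2}{4}=\frac{n^2}{10+4\sqrt6}\approx\frac{n^2}{19.8}$$
edge-disjoint triangles.

\subsection*{Further open problems}

For two colours, the first unsolved clique is $K_4$. Theorem~\ref{thm:cliques} gives $f_2(n,K_4)\geq n^2/68-o(n^2)$. Three equal red cliques joined in blue give $f_2(n,K_4)\leq n^2/36$, which is slightly better than the bound $n^2/34$ from the Ramsey colouring of $K_{17}$.

\begin{ques}
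Is $f_2(n,K_4)=n^2/36+o(n^2)$?
\end{ques}

For triangles in $c$ colours, the two bounds of Theorem~\ref{thm:cliques} differ by a factor of $3/2$. The upper bound is not tight for $c=2$.

\begin{ques}
Is $f_c(n,K_3)=n^2/(2R_c(3)-2)+o(n^2)$ for all sufficiently large $c$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{BHMY} H.~Bai, J.~He, F.~Ma and J.~Yan, Edge-disjoint cliques above the Tur\'an number, arXiv:2610.41371.

\bibitem{BW} J.~Balogh and M.~C.~Wigal, Packing edge disjoint cliques in graphs, \emph{Combinatorica} 45 (2025), article 56.

\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{DJ} A.~N.~Day and J.~R.~Johnson, Multicolour Ramsey numbers of odd cycles, \emph{J. Combin. Theory Ser. B} 124 (2017), 56--63.

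\bibitem{Erd} P.~Erd\H{o}s, Some recent problems and results in graph theory, \emph{Discrete Math.} 164 (1997), 81--85.

\bibitem{EFGJL} P.~Erd\H{o}s, R.~J.~Faudree, R.~J.~Gould, M.~S.~Jacobson and J.~Lehel, Edge disjoint monochromatic triangles in 2-colored graphs, \emph{Discrete Math.} 231 (2001), 135--141.

\bibitem{EG} P.~Erd\H{o}s and R.~L.~Graham, On partition theorems for finite graphs, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, 1975, 515--527.

\bibitem{Gd} A.~W.~Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{GL} V.~Gruslys and S.~Letzter, Monochromatic triangle packings in red-blue graphs, arXiv:2008.05311.

\bibitem{HR} P.~E.~Haxell and V.~R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} 21 (2001), 13--38.

\bibitem{JY} O.~Janzer and F.~Yip, Short monochromatic odd cycles, arXiv:2506.14910.

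\bibitem{KS} P.~Keevash and B.~Sudakov, Packing triangles in a graph and its complement, \emph{J. Graph Theory} 47 (2004), 203--216.

\bibitem{Kim} J.~H.~Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{KoSi} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, 1996, 295--352.

\bibitem{KLMP} D.~Kr\'al', B.~Lidick\'y, T.~L.~Martins and Y.~Pehova, Decomposing graphs into edges and triangles, \emph{Combin. Probab. Comput.} 28 (2019), 465--472.

\bibitem{LPS} H.~Liu, O.~Pikhurko and T.~Sousa, Monochromatic clique decompositions of graphs, \emph{J. Graph Theory} 80 (2015), 287--298.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

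\bibitem{Sch} J.~Sch\"onheim, On maximal systems of $k$-tuples, \emph{Studia Sci. Math. Hungar.} 1 (1966), 363--368.

\bibitem{Sim} M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{Ty} M.~Tyomkyn, Many disjoint triangles in co-triangle-free graphs, arXiv:2001.00763.

\bibitem{Yu} R.~Yuster, Packing cliques in graphs with independence number 2, \emph{Combin. Probab. Comput.} 16 (2007), 805--817.

\end{thebibliography}

\end{document}
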